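\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}\nc{\Z}{\mathbb Z}\nc{\R}{\mathbb R}
\nc{\K}{\mathbb K}\nc{\D}{\mathbb D}
\nc{\ee}{\mathbf e}\nc{\lt}{\mathfrak t}\nc{\ue}{\mathfrak U}
\nc{\cR}{\mathcal R}\nc{\cB}{\mathcal B}\nc{\cA}{\mathcal A}
\nc{\sM}{\mathsf M}\nc{\sE}{\mathsf E}\nc{\sN}{\mathsf N}
\nc{\bu}{\mathbf u}\nc{\bv}{\mathbf v}
\nc{\Hom}{\operatorname{Hom}}\nc{\Ind}{\operatorname{Ind}}
\nc{\im}{\operatorname{Im}}\nc{\sign}{\operatorname{sign}}
\nc{\qdim}{\operatorname{qdim}}
\nc{\trq}{\mathrm{Tr}_q^{\vec\sigma}}
\nc{\trh}{\mathrm{Tr}_\hbar^{\vec\sigma}}

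\begin{document}

\title[Traces on quantized moduli spaces]{Traces on quantized moduli spaces of flat connections: closed form, modularity and sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a compact, simple, simply connected Lie group $G$ of rank $r$, and a closed oriented surface $\Sigma$ of genus $g$ with $n\ge1$ punctures, such that $N=2g-2+n$ is positive. The algebraic functions on the moduli space of flat $G$-connections on the punctured surface have a non-commutative deformation $A_q$, where $q=e^{\pi i\hbar}$ \cite{AGS,BR,RS}. Given conjugacy classes $\vec\sigma$, one for each puncture, Roche and Szenes attach to $f\in A_q$ an infinite series $\trq(f)$. It is a $q$-analogue of the integral of $f$ over the connections with holonomies in $\vec\sigma$.

Their main theorem \cite[Theorem 6.1]{RS} concerns $G=SU(2)$ and regular classes. It says that the series converges for $0<|q|<1$ and descends to the algebra with fixed holonomies. If $\vec\sigma$ is not special, it also says that the sum differs from a rational function of $q$ and $\hbar$ by $O(e^{-\tau/|\hbar|})$ as $\hbar\to i0^+$, for some $\tau>0$. The obstacle in higher rank is the infinite set of weights near the walls of the Weyl chamber.

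In this paper we sum the series, for every $G$ and every $f$. Up to Weyl denominators, \emph{the trace is a polynomial in coefficients of Kronecker's elliptic function, of degree at most $r$ and of weight at most $N|\Delta^+|$}. Here $|\Delta^+|$ is the number of positive roots. This confirms the link with modular forms suggested in \cite[Remark 1.2]{RS}.

It follows that the trace has a convergent expansion, with a rational principal part, for all groups, for \emph{all} conjugacy classes, special and singular ones included, and at \emph{every} root of unity. At $q=1$ we give an explicit exponent $\tau$. Both this exponent and the bound on the weight are optimal for every $G$. These statements form Theorem \ref{thm:main}. We also show that the trace is a finite combination of traces with rational values, and that on a closed surface its values are combinations of quasimodular forms. Finally, for $G=SU(r+1)$, we identify the rational function at $q=1$: its values at $\hbar=1/\kappa$ are Verlinde sums with $f$ inserted.

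The main step is a description of the summand near the walls. On each affine subspace cut out by roots it is generically given by one rational function, the same in all chambers, in whose denominator each root hyperplane occurs at most $N$ times.

Convergence of the analogous series for closed surfaces was studied in \cite{BFK} for $SU(2)$ and in \cite{FZ} for $SU(3)$. For $f=1$ the series is essentially a Schur index of class $\mathcal S$ \cite{GRRY}. Closed forms for many such indices were found in \cite{PP,BRS}, and for certain Wilson lines in \cite{GLPW}. Milas \cite{Mi} and Milas and van Ittersum \cite{MI} proved quasimodularity of the corresponding lattice sums for $SU(3)$ and for all classical types, respectively. So the modularity of such sums is not the new point here; the treatment of an arbitrary $f$ is. The level dependence of quantum invariants of links in $\Sigma\times S^1$ was studied in rank one in \cite{MS,GM}.

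\textsc{Contents of the paper}. In \S\ref{sec:series} we sum a class of series over the weight lattice. In \S\ref{sec:algebra} we recall the definition of the trace, and in \S\ref{sec:walls} we show that its summand belongs to this class. The main results are stated and proved in \S\ref{sec:trace} and reviewed in \S\ref{sec:conclusion}. The facts on quantum groups, including a lemma on parabolic Verma modules, are in the Appendix, \S\ref{sec:appendix}.

\section{Two series}\label{sec:series}

\subsection{Notation}
\begin{itemize}
\item $\lt$ is the Lie algebra of a maximal torus $T$, $W$ is the Weyl group, and $\Omega\supset\Omega_\Delta$ are the weight and root lattices. We write $\Delta,\Delta^+,\alpha_i,\omega_i,\rho$ for the roots, the positive roots, the simple roots, the fundamental weights and the sum of the latter.
\item The inner product gives the short roots square length $2$, so $(\Omega_\Delta,\Omega)\subset\Z$. We use it to identify $\lt$ with $\lt^*$, and put $\check\alpha=2\alpha/(\alpha,\alpha)$.
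\item $\ee(z)=e^{2\pi iz}$. A weight $\mu$ takes the value $\ee((\mu,x))$ on $\exp x$. The Weyl denominator is $\delta(x)=\sum_w\sign(w)\ee((w\rho,x))$.
\item $\cB$ is the set of Weyl conjugates of the $\omega_i$. These are the primitive weights on the lines cut out by root hyperplanes. For $b\in\cB$ let $a(b)=\max_{\alpha\in\Delta}(\alpha,b)$. For $SU(r+1)$ all $a(b)$ equal $1$.
\item $\im\hbar>0$ and $Q=q^2=\ee(\hbar)$. We put $\K=\C(q^{1/\ell})$, with $\ell$ sufficiently divisible and depending only on $G$. The subring $\D\subset\K$ consists of the functions without poles in the upper half plane.
\item For $y\in\R$, $\|y\|$ is the distance from $y$ to $\Z\setminus\{y\}$. Thus $\|y\|=1$ if $y\in\Z$.
\end{itemize}

\begin{deff}
Let $\xi\in\mathbb Q$ and $X=-1/(\hbar-\xi)$. A function of $\hbar$ \emph{expands at $\xi$} if, for large $\im X$, it is a finite $\K[X]$-linear combination of absolutely convergent series $\sum_jc_j\ee(\epsilon_jX)$, with $c_j\in\C$ and exponents $0\le\epsilon_j\to\infty$. The terms of exponent $0$ form its \emph{principal part}, an element of $\K[X]$.
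\end{deff}

If all positive exponents are at least $\epsilon$, the function differs from its principal part by $O(|X|^Me^{-2\pi\epsilon\im X})$ for some $M$. In particular the principal part is unique. The functions which expand at $\xi$ form a ring, and taking the principal part is a ring homomorphism.

\subsection{The rank one series}

For integers $k,a\ge1$ and $0\le c<a$, put
\begin{equation}
E^{a,c}_k(u)=\sum_{l\in\Z,\ al+c\ne0}\frac{\ee(lu)}{(1-Q^{al+c})^k},\qquad 0<\im u<\im\hbar .
\end{equation}
We call $k$ the \emph{weight}. Up to a constant, $E^{1,0}_{2g-1}(x+(g-\frac12)\hbar)$ is the $q$-volume series of $SU(2)$ from \cite[\S1.3]{RS}.

We use the classical properties of Kronecker's function (see \cite[\S3]{Z})
\[
\Theta(u,v;\tau)=\sum_{l\in\Z}\frac{\ee(lu)}{1-\ee(v+l\tau)}
=\frac i{2\pi}\,\frac{\vartheta'(0)\vartheta(u+v)}{\vartheta(u)\vartheta(v)},
\]
where $\vartheta$ is the odd theta function of $\Z+\Z\tau$. It is symmetric, $1$-periodic in $u$, and $\Theta(u+\tau,v)=\ee(-v)\Theta(u,v)$. For $\gamma=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)\in SL_2(\Z)$ and $j=\mathsf c\tau+\mathsf d$,
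\begin{equation}\label{eq:mod}
\Theta(u/j,v/j;\gamma\tau)=j\,\ee(\mathsf cuv/j)\,\Theta(u,v;\tau).
\end{equation}
For $|\im u|,|\im v|<\im\tau$,
\begin{equation}\label{eq:fourier}
\Theta=\frac1{1-\ee(u)}+\frac1{1-\ee(v)}-1
+\sum_{l,m\ge1}\ee(lm\tau)\bigl(\ee(lu+mv)-\ee(-lu-mv)\bigr).
\end{equation}
Write $\partial=\frac1{2\pi i}\frac{\partial}{\partial v}$, and $\mathrm{CT}$ for the constant term at $v=0$. Then
\begin{equation}\label{eq:CT}
E^{a,c}_k(u)=\mathrm{CT}\,\binom{\partial+k-1}{k-1}
\Bigl(\Theta(u,c\hbar+v;a\hbar)-\frac{\delta_{c,0}}{1-\ee(v)}\Bigr).
\end{equation}
So $E^{a,c}_k$ is meromorphic on $\C$, with simple poles. The quasi-periodicity of $\Theta$ gives
\begin{equation}\label{eq:shift}
E^{a,c}_k(u)-Q^cE^{a,c}_k(u+a\hbar)=E^{a,c}_{k-1}(u),\qquad E^{a,c}_0:=-\delta_{c,0}.
\end{equation}

\begin{lemma}\label{lem:cusp}
Let $y\in\R$, $s\in\frac12\Z$, and let $J(\hbar)$ be a Laurent coefficient of $E^{a,c}_k(y+s\hbar+t)$ at $t=0$, where $a\le\max_b a(b)$.
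\begin{enumerate}
\item $J$ expands at every $\xi\in\mathbb Q$. At $\xi=0$ its positive exponents are at least $\|y\|/a$.
\item If $y=0$ and $s\in\Z$, then $J$ is a $\K$-linear combination of quasimodular forms for $\Gamma(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For row vectors $\bu,\bv\in\R^2$ introduce the usual translates
\[
\Theta_{\bu,\bv}(u,v;\tau)=\ee(u_1v_1\tau+u_1v+v_1u)\,
\Theta(u+u_1\tau+u_2,\,v+v_1\tau+v_2;\tau).
\]
Adding $1$ to $u_1$, $v_1$, $u_2$ or $v_2$ multiplies this by $\ee(-v_2)$, $\ee(-u_2)$, $1$ or $1$. With $\bu'=\bu\gamma$ and $\bv'=\bv\gamma$, equation \eqref{eq:mod} becomes
\begin{equation}\label{eq:mod2}
\Theta_{\bu,\bv}(u/j,v/j;\gamma\tau)=\ee(u_1'v_2'-u_1v_2)\,j\,\ee(\mathsf cuv/j)\,\Theta_{\bu',\bv'}(u,v;\tau).
\end{equation}
Reduce to $0\le u_1,v_1<1$ and apply \eqref{eq:fourier}. This shows that each Laurent coefficient of $\Theta_{\bu,\bv}$ at $u=v=0$ is a convergent series $\sum c_j\ee(\epsilon_j\tau)$, with exponents of the form $|(m+u_1)(l+v_1)|$, $l,m\in\Z$.

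By \eqref{eq:CT}, $J$ is a $\K$-linear combination of $1$ and Laurent coefficients of $\Theta_{(s/a,y),(c/a,0)}(u,v;\tau)$, where $\tau=a\hbar$. Choose $\gamma$ with $\gamma(a\xi)=\infty$. Then $1/j$ is a multiple of $X$, and $\gamma\tau=\mathsf a/\mathsf c+X/(a\mathsf c^2)$. Placing our translate on the right side of \eqref{eq:mod2} gives the expansion at $\xi$. For $\xi=0$ take $\gamma\tau=-1/\tau$. Then $u_1=\pm y$ and $v_1=0$, so the exponents are $|l(m\pm y)|/a$. This proves (1).

A matrix of $\Gamma(a)$ acting on $\hbar$ acts on $\tau$ through $\left(\begin{smallmatrix}\mathsf a&a\mathsf b\\ \mathsf c/a&\mathsf d\end{smallmatrix}\right)$. In case (2) it changes $(s/a,0)$ and $(c/a,0)$ by integer vectors, and all the phases above equal $1$. So \eqref{eq:mod2} is the transformation law of a quasimodular form of weight $l+m+1$ for the coefficient of $u^lv^m$. The growth condition at the cusps was checked above.
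\end{proof}

For $\xi=0$ and $y\notin\Z$ we need the expansion explicitly. By periodicity let $0<y<1$. For $u=y+s\hbar$, $\tau=a\hbar$ and $v$ near $c\hbar$, equations \eqref{eq:mod} and \eqref{eq:fourier} give
\begin{equation}\label{eq:dual}
\tau\,\Theta(u,v;\tau)=\frac{\ee((1-u)v/\tau)}{1-\ee(v/\tau)}
+\Bigl(\sum_{l,m\ge1}-\sum_{l<0,\,m\le0}\Bigr)\ee\Bigl(\frac{(m-u)(v-l)}\tau\Bigr).
\end{equation}
Therefore, with $X=-1/\hbar$,
\begin{equation}\label{eq:explicit}
E^{a,c}_k(u)=\ee(-cu/a)\Bigl(p_0(y,X)+\sum_{l\ge1,\,m\in\Z}p_{l,m}(y,X)\,\ee\bigl(l|y-m|X/a\bigr)\Bigr).
\end{equation}
Here $p_0$ and $p_{l,m}$ are polynomials of degree at most $k$ in each variable, whose coefficients grow polynomially in $l,m$. The series may be differentiated termwise in $y$.

\subsection{Series over the weight lattice}

A \emph{flat} is a non-empty subset $L\subset\Omega$ defined by equations $(\alpha,\mu)=m$, with $\alpha\in\Delta$ and $m\in\Z$. This includes $\Omega$ itself. Let $1_L$ be its indicator function. Put
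\[
h_{\alpha,m}(\mu)=1-Q^{(\alpha,\mu)-m},
\]
and let $h_{\alpha,m}^{-1}$ be $0$ where $h_{\alpha,m}$ vanishes. Denote by $\cR_k$ the $\K$-span of the functions
\begin{equation}\label{eq:gen}
1_L\,Q^{(\beta,\mu)}\times(\text{a product of at most $k$ factors }h_{\alpha,m}^{-1}),\qquad\beta\in\Omega_\Delta .
\end{equation}
By inclusion and exclusion, $\cR_k$ is stable under multiplication by the indicator of a finite union of flats.

Call a function \emph{split} if it is $Q^{(\beta,\mu)}$ times $r$ factors attached to linearly independent roots $\beta_1,\dots,\beta_r$, where the $i$th factor is $1$, or the indicator of $(\beta_i,\mu)=m_i$, or $h_{\beta_i,m_i}^{-k_i}$. The next lemma is a multiplicative form of the partial fractions used for Bernoulli series in \cite{Sz}.

\begin{lemma}\label{lem:split}
$\cR_k$ is spanned by split functions with $\sum k_i\le k$.
\end{lemma}

\begin{proof}
We treat \eqref{eq:gen} by induction on $\dim L$. Factors which are constant on $L$ may be dropped. We may compute with rational functions on $L$, because the resulting errors are combinations of generators of $\cR_k$ on smaller flats.

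Order the distinct factors. Suppose that the roots of $h_1<\dots<h_s$, as linear forms on the direction of $L$, are minimally dependent. Then $\prod(1-h_i)^{n_i}=Q^c$ on $L$, with all $n_i\ne0$. Clear denominators and set $h_2=\dots=h_s=0$. What remains is a polynomial in $h_1$ vanishing at $0$ to order at most one. Hence $h_1\in(h_1^2,h_2,\dots,h_s)$, that is,
\[
1=P_1h_1+\sum_{i\ge2}P_i\,h_i/h_1
\]
with $P_i$ polynomial in $h_1,\dots,h_s$. Multiply our function by this identity. In each new term, one factor of the denominator has been removed or replaced by a smaller one. So the process ends, with at most $k$ factors, and with the roots of the distinct factors independent on $L$. Add independent roots defining $L$, and complete to a basis of $\lt$.
\end{proof}

\begin{prop}\label{prop:sum}
Let $F\in Q^{N(\rho,\mu)}\cR_k$ decay exponentially in $\mu$ for each $\hbar$. Then $\hat F(x)=\sum_{\mu\in\Omega}F(\mu)\ee((\mu,x))$ is a $\K$-linear combination of meromorphic functions
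\begin{equation}\label{eq:term}
\ee((\mu_0,x))\prod_{i=1}^pE^{a_i,c_i}_{k_i}\bigl((b_i,x)+s_i\hbar\bigr),
\end{equation}
where $\mu_0\in\Omega$, the $b_i\in\cB$ are linearly independent, $a_i\le a(b_i)$, $s_i\in N(\rho,b_i)+\Z\subset\frac12\Z$, and $\sum k_i\le k$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:split}. For each split function choose $b_i\in\cB$ with $(\beta_i,b_j)=a_i\delta_{ij}$ and $a_i>0$, and decompose $\Omega$ into cosets $\{\mu_0+\sum l_ib_i\}$. For a suitable $\mu_0$, the corresponding piece of $F$ is an element of $\K$ times a product of sequences in the variables $l_i$. These sequences are of three kinds, to which we assign formal sums:
\begin{equation}\label{eq:three}
\delta_{l,0}\mapsto1,\qquad Q^{sl}\mapsto0,\qquad
Q^{sl}(1-Q^{al+c})^{-k}\mapsto E^{a,c}_k(u+s\hbar).
\end{equation}

To justify this, let $S$ be the shift $(S\psi)(l)=\psi(l-1)$. The operator $\prod_{|j|\le M}(1-Q^{s+j}S)$ kills the sequences $Q^{(s+j)l}$, $|j|\le M$. So it turns each of our sequences into one which is $O(|Q|^{sl+M|l|})$. The Fourier series of the result converges for $|\im(u+s\hbar)|<M\im\hbar$, and equals $\prod_j(1-Q^{s+j}\ee(u))$ times the formal sum. This is clear for the first two kinds. For the third it holds in the strip $0<\im(u+s\hbar)<\im\hbar$, and extends by continuation.

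Take $M$ large, and apply to $F$ the product of all these difference operators, over all pieces. Every piece becomes summable. We obtain the claimed identity multiplied by a non-zero trigonometric polynomial in $x$, which we cancel.
\end{proof}

\section{The moduli algebra}\label{sec:algebra}

Let $\ue$ be the quantum group of $G$, and $V_\lambda$ its simple module of dominant highest weight $\lambda$. We recall what we need from \cite[\S5]{RS}, extending scalars to $\D$. With our inner product the construction applies to non-simply laced groups as well.

The algebra $A_q$ is spanned by ribbon graphs in the thickened punctured surface, colored by $\ue$-modules and intertwiners, modulo the local Reshetikhin--Turaev relations. The loops $c^j_\lambda$ around the $j$th puncture are central and multiply like the characters $\chi_\lambda$. Let $\Gamma$ be a graph whose faces are discs with one puncture each. The colorings of $\Gamma$ span $A_q$. There is a cyclic functional $H:A_q\to\D$, computed by cutting along the edges dual to $\Gamma$ and inserting at each cut the projection onto the invariants \cite[Propositions 5.5, 5.6]{RS}.

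Choose $x_j\in\lt$ with $\exp(-x_j)\in\sigma_j$. The trace is the series
\begin{equation}\label{eq:trace}
\trq(f)=\sum_{\lambda_1,\dots,\lambda_n}H\Bigl(f\prod_jc^j_{\lambda_j}\Bigr)\prod_j\chi_{\lambda_j}(\exp x_j).
\end{equation}

As in \cite[\S6.2]{RS}, let $\Gamma$ have one vertex and $N+1$ edges. Of these, $n-1$ bound monogons around the first $n-1$ punctures. The other $2g$, the \emph{handle edges}, have the last face on both sides. By linearity we may assume that $f$ is a coloring of $\Gamma$, with simple modules $V_e$ on the edges and an invariant $\phi_f$ at the vertex.

Put $\lambda=\lambda_n$. Let $\lambda_e=\lambda_j$ if $e$ bounds the $j$th monogon, and $\lambda_e=\lambda$ for a handle edge. For each $e$ choose dual bases
\begin{equation}\label{eq:bases}
\varphi_i\in\Hom(V_\lambda,V_{\lambda_e}\otimes V_e),\quad
\psi^i\in\Hom(V_{\lambda_e}\otimes V_e,V_\lambda),\quad
\psi^i\varphi_{i'}=\delta^i_{i'}.
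\end{equation}
Go around the vertex, starting in the last face. On meeting $e$ for the first time, apply $\varphi_i$ to the leftmost tensor factor. The second time apply $\psi^i$, viewed as a map $V_{\lambda_e}\to V_\lambda\otimes V_e^*$. Then contract the $2N+2$ new factors with $\phi_f$, and sum over the indices $i$ of all edges. The result is a scalar endomorphism $R$ of $V_\lambda$, which does not depend on the bases.

\begin{lemma}[{cf. \cite[Lemma 6.2]{RS}}]\label{lem:wheel}
$H(f\prod_jc^j_{\lambda_j})=(\qdim V_\lambda)^{-N}R$.
\end{lemma}

\begin{proof}
A cut inserts bases which are dual for the quantum trace of $\psi\varphi$. Relative to \eqref{eq:bases}, each of the $N+1$ cuts thus gives a factor $(\qdim V_\lambda)^{-1}$. The remaining diagram is a wheel in a disc, whose value is the quantum trace $R\qdim V_\lambda$.
\end{proof}

Next we pass from dominant weights to all weights. For regular $\mu\in\Omega$, let $\mu^+$ be its dominant conjugate and $V(\mu)=V_{\mu^+-\rho}$. Put
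\[
d(\mu)=\prod_{\alpha\in\Delta^+}\frac{q^{(\alpha,\mu)}-q^{-(\alpha,\mu)}}{q^{(\alpha,\rho)}-q^{-(\alpha,\rho)}}=\pm\qdim V(\mu).
\]
Fix $\vec\nu\in\Omega^n$ with $\nu_n=0$, and define $\nu_e$ in the same way as $\lambda_e$. Call $\mu$ \emph{good} if all $\mu+\nu_j$ lie in one open Weyl chamber. For good $\mu$, let $R_{\vec\nu}(\mu)$ be the scalar $R$ for the modules $V_{\lambda_j}=V(\mu+\nu_j)$, and let $F_{\vec\nu}(\mu)=R_{\vec\nu}(\mu)/d(\mu)^N$. For other $\mu$ let both be $0$. Then $R_{w\vec\nu}(w\mu)=R_{\vec\nu}(\mu)$. Moreover $R_{\vec\nu}=0$ unless each $-\nu_e$ is a weight of $V_e$, so only finitely many $\vec\nu$ matter.

Since $N+n$ is even, the Weyl character formula turns \eqref{eq:trace} into
\begin{equation}\label{eq:unfold}
\prod_j\delta(x_j)\;\trq(f)=\frac1{|W|}\sum_{\vec\nu}\sum_{\vec w\in W^n}\sign(\vec w)\,
\ee\Bigl(\sum_j(\nu_j,w_jx_j)\Bigr)\,\hat F_{\vec\nu}(\vec w\cdot\vec x),
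\end{equation}
provided that the series converge absolutely. Here $\vec w\cdot\vec x=\sum w_jx_j$ and $\sign(\vec w)=\prod\sign(w_j)$.

\section{Weights near the walls}\label{sec:walls}

For a flat $L$, let $\Delta_L$ be the set of roots which are constant on $L$. Fix a large integer $m_0$, depending on $L$ and $f$. Call $\mu\in L$ \emph{deep} if $|(\alpha,\mu)|>m_0$ for all $\alpha\notin\Delta_L$. The other points of $L$ form a finite union of smaller flats. Put
\[
D_L^\pm=\prod_{\alpha\in\Delta^+\setminus\Delta_L}\ \prod_{0<\pm m\le m_0}h_{\alpha,m},\qquad D_L=D_L^+D_L^-.
\]
Call $L$ \emph{standard} if it is given by equations $(\check\alpha_i,\mu)=m_i>0$, $i\in I$, for a subset $I\subset\{1,\dots,r\}$.

A flat with a deep, regular, dominant point $\mu$ is standard. Indeed, a positive root $\alpha\in\Delta_L$ has $(\alpha,\mu)\le m_0$. The same bound then holds for the simple roots occurring in $\alpha$, so they lie in $\Delta_L$.

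\begin{prop}\label{prop:walls}
For every flat $L$ there is a Laurent polynomial $P_L$ over $\K$ in the $Q^{(\alpha_i,\mu)}$ such that $R_{\vec\nu}=P_L/D_L^N$ at all deep points of $L$.
\end{prop}

\begin{proof}
Whether a deep point is good depends only on the values of the roots in $\Delta_L$. So we may assume that all deep points are good; otherwise take $P_L=0$.

\emph{Step 1: one chamber.} We first prove the formula for the deep points in one chamber. An element $w\in W$ carries $D_L$ to $D_{wL}$ up to a unit. So we may take the dominant chamber, and $L$ is then standard.

Let $\cA_L$ be the ring of Laurent polynomials in $k_i=q^{(\alpha_i,\mu)}$, $i\notin I$. Let $\sM_L(\nu)$ be the parabolic Verma module over $\cA_L$ of highest weight $\mu+\nu-\rho$ (see \S\ref{sec:verma}). By Lemma \ref{lem:verma}, dual bases \eqref{eq:bases} exist over the fraction field of $\cA_L$ when $V_\lambda,V_{\lambda_e}$ are replaced by $\sM_L(0),\sM_L(\nu_e)$. They can be chosen so that $D_L^-\varphi_i$ and $D_L^+\psi^i$ have no poles, and so that they induce dual bases for the finite dimensional modules at every deep dominant point. The construction of \S\ref{sec:algebra} thus gives a rational function $R_L$ which equals $R_{\vec\nu}$ at these points.

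This bounds the denominator of $R_L$ by $D_L^{N+1}$. To save one factor, let $\mathcal O$ be the local ring of $\cA_L$ at a prime divisor, and change the bases on the edge $e$ which is met first. Take for $\psi^i$ a basis of the $\mathcal O$-lattice of intertwiners $\sM_L(\nu_e)\otimes V_e\to\sM_L(0)$ defined over $\mathcal O$, and for $\varphi_i$ the dual basis. Every term of $R_L$ has the form $\gamma\varphi_i$, where $\gamma:\sM_L(\nu_e)\otimes V_e\to\sM_L(0)$ is the composition of all later maps. Only the other $N$ edges contribute poles to $\gamma$. So $D_L^N\gamma$ is an $\mathcal O$-linear combination of the $\psi^{i'}$, and $D_L^N\gamma\varphi_i\in\mathcal O$. As the divisor was arbitrary, $D_L^NR_L\in\cA_L$.

For $i\notin I$, consider the one dimensional $\ue$-module on which $K_i=-1$ and the other $K_j$ equal $1$. Tensoring all parabolic Verma modules with it on the left replaces $k_i$ by $-k_i$. It takes dual bases to dual bases and does not change the scalar $R_L$. So $D_L^NR_L$ is a Laurent polynomial in the $k_i^2=Q^{(\alpha_i,\mu)}$.

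\emph{Step 2: comparison of chambers.} The deep points of $L$ in one chamber, if there are any, are Zariski dense. So it suffices to find one rational function of the $q^{(\alpha_i,\mu)}$ which equals $R_{\vec\nu}$ at all good points of $L$ outside a hypersurface. We use the facts (A) and (B) of \S\ref{sec:facts}. The point is that a central element $z$ acts on $V(\mu)$ by one Laurent polynomial $z(\mu)$, whatever the chamber of $\mu$.

For a handle edge $e$, choose a good $\mu_0\in L$ at which $\dim\Hom(V(\mu),V(\mu)\otimes V_e)$ is maximal. Lift dual bases at $\mu_0$ to universal intertwiners with values in $V_e$ and $V_e^*$. The matrix of their pairings has central entries, and its determinant is non-zero at $\mu_0$. Wherever it is non-zero, the lifts induce linearly independent families, which are bases by maximality. There $\sum\varphi_i\otimes\psi^i$ is obtained from the lifts by inverting this matrix.

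For an edge $e$ bounding a monogon, $\varphi_i$ and $\psi^i$ are applied consecutively. After bending one leg, their contribution is $d(\mu)/d(\mu+\nu_e)$ times the projection of $V(\mu)\otimes V_e^*$ onto its $V(\mu+\nu_e)$-isotypic part. The central characters in this tensor product are among those of $\mu+\eta$, with $\eta$ a weight of $V_e^*$. Consider the $\eta$ for which some central $z_\eta$ has $z_\eta(\mu+\eta)\not\equiv z_\eta(\mu+\nu_e)$ on $L$. Outside a hypersurface, the projection is
\[
\prod_\eta\frac{\Delta(z_\eta)-z_\eta(\mu+\eta)}{z_\eta(\mu+\nu_e)-z_\eta(\mu+\eta)},
\]
where $\Delta$ denotes the coproduct.

Thus, outside a hypersurface, $R_{\vec\nu}$ is a combination, with rational coefficients, of fixed compositions of universal intertwiners contracted with $\phi_f$. These contractions are central elements, which proves the claim.
\end{proof}

\begin{cor}\label{cor:class}
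$F_{\vec\nu}\in Q^{N(\rho,\mu)}\cR_{N|\Delta^+|}$.
\end{cor}

\begin{proof}
Up to a factor in $\K$, we have $d(\mu)^{-N}=Q^{N(\rho,\mu)}\prod_{\alpha\in\Delta^+}h_{\alpha,0}^{-N}$. For each $\alpha$, partial fractions in $Q^{(\alpha,\mu)}$ write $\prod_{|m|\le m_0}h_{\alpha,m}^{-N}$ as a combination of the $h_{\alpha,m}^{-k}$ with $k\le N$. So $1_LF_{\vec\nu}$ agrees with a function of the stated class outside a finite union of smaller flats. By induction on $\dim L$ it belongs to this class. Take $L=\Omega$.
\end{proof}

\begin{prop}\label{prop:bound}
$R_{\vec\nu}(\mu)$ is bounded in $\mu$, locally uniformly in $\hbar$. If the colors of $f$ are regular at $q=1$, the bound is also uniform for $\hbar\in i(0,1]$.
\end{prop}

\begin{proof}
First let $\hbar\in i\R^+$. By (C) of \S\ref{sec:facts} we can take for the $\varphi_i$ isometries with orthogonal images, and for the $\psi^i$ their adjoints. There are at most $\dim V_e$ of them. Bending a leg multiplies norms by at most a constant depending on $V_e$ and $q$. So $R_{\vec\nu}$ is bounded. The inner products on the $V_e$ depend continuously on $q\in(0,1]$, which gives the second statement.

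For general $\hbar$ it suffices to consider dominant $\mu$. By induction on the dimension, it suffices to consider the deep dominant points of one standard flat. There every factor of $D_L$ has absolute value between $1-|Q|$ and $2$.

Write $P_L$ in the variables $Q^{(\alpha_i,\mu)}$, $i\notin I$, which can be sent to $0$ independently. For a generic $\hbar\in i\R^+$, $P_L$ is bounded on our points. So it contains no negative powers. Hence $P_L$ is bounded, locally uniformly in $\hbar$, away from the discrete set of poles of its coefficients. Each $R_{\vec\nu}(\mu)$ is holomorphic in $\hbar$ by Lemma \ref{lem:wheel}, so the maximum principle removes this exception.
\end{proof}

\section{The trace}\label{sec:trace}

The classes $\vec\sigma$ are \emph{special} if $(b,\vec w\cdot\vec x)\in\Z$ for some $b\in\cB$ and $\vec w\in W^n$. For arbitrary classes put
\[
\epsilon(\vec\sigma)=\min_{b\in\cB,\ \vec w\in W^n}\frac{\|(b,\vec w\cdot\vec x)\|}{a(b)}>0 .
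\]

\begin{thm}\label{thm:main}
Let $G$ be any compact, simple, simply connected group, let $n\ge1$ and $N=2g-2+n\ge1$, let $f\in A_q$, and let $\vec\sigma$ be arbitrary.
\begin{enumerate}
\item The series \eqref{eq:trace} converges absolutely and locally uniformly for $\im\hbar>0$. It defines a cyclic functional, and $\trq(fc^j_\lambda)=\chi_\lambda(\sigma_j)\trq(f)$.
\item As a function of $\vec x$, the product $\prod_j\delta(x_j)\,\trq(f)$ is a finite $\K$-linear combination of terms
\[
\ee\Bigl(\sum_j(\mu_j,x_j)\Bigr)\prod_{i=1}^pE^{a_i,c_i}_{k_i}\bigl((b_i,\vec w\cdot\vec x)+s_i\hbar\bigr),
\qquad p\le r,\quad\sum k_i\le N|\Delta^+|,
\]
with $\mu_j\in\Omega$, $\vec w\in W^n$, and $b_i,a_i,s_i$ as in Proposition \ref{prop:sum}.
\item $\trq(f)$ expands at every $\xi\in\mathbb Q$. Its principal part $\trh(f)\in\K[1/\hbar]$ at $\xi=0$ satisfies, for some $C$ and $M$,
\[
|\trq(f)-\trh(f)|\le C|\hbar|^{-M}e^{-2\pi\epsilon(\vec\sigma)/|\hbar|}\qquad(\hbar\to i0^+).
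\]
If $f$ is regular at $q=1$, as in \cite{RS}, and if $\vec\sigma$ is not special or $g\ge2$, then $\trh(f)$ is analytic at $\hbar=0$.
\item Both bounds are optimal for every $G$ and $g\ge1$. Namely, let $n=1$ and $f=1$. Then $N|\Delta^+|$ cannot be lowered in (2). For a non-empty open set of classes, the error in (3) is comparable to a power of $|\hbar|$ times $e^{-2\pi\epsilon(\vec\sigma)/|\hbar|}$.
\end{enumerate}
\end{thm}

\begin{rem}
For $SU(r+1)$ only the series $E^{1,0}_k$ occur, and no root of $q$ is needed for colorings of $\Gamma$ defined over $\C(q)$. Thus $r=1$ recovers \cite[Theorem 6.1]{RS}. The last sentence of (3) does need a hypothesis. For $SU(2)$, $g=n=1$ and trivial holonomy, the trace of $1$ is $\sum_{l\ge1}l\sin(\pi\hbar)/\sin(\pi l\hbar)$, which grows like $1/|\hbar|$.
\end{rem}

\begin{proof}[Proof of (1), (2) and (3)]
Proposition \ref{prop:bound} gives
\begin{equation}\label{eq:decay}
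|F_{\vec\nu}(\mu)|\le C|Q|^{N(\rho,\mu^+)},
\end{equation}
locally uniformly in $\hbar$. Characters grow polynomially in $\lambda$, so the series converges. It is cyclic because $H$ is cyclic and the $c^j_\lambda$ are central. The last formula in (1) follows by rearranging the series, as in \cite{RS}.

Part (2) follows from \eqref{eq:unfold}, Corollary \ref{cor:class} and Proposition \ref{prop:sum}.

For (3), replace $\vec x$ by $\vec x+t\vec\zeta$, where all $(\alpha,\zeta_j)$ and all $(b,\vec w\cdot\vec\zeta)$ are non-zero. By \eqref{eq:decay} the trace is holomorphic in $t$ near $0$. Its value at $t=0$ is therefore the constant Laurent coefficient of the expression in (2) divided by $\prod\delta(x_j+t\zeta_j)$. This is a polynomial over $\K$ in functions $J$ as in Lemma \ref{lem:cusp}, with $y=(b,\vec w\cdot\vec x)$ and $a\le a(b)$. That lemma gives the expansions and the estimate.

Now let $f$ be regular at $q=1$, and let $\hbar\in i(0,1]$. Since $\qdim\ge\dim$, Proposition \ref{prop:bound} gives $|F_{\vec\nu}(\mu)|\le C(\dim V(\mu))^{-N}$, uniformly in $\hbar$. Recall that $\sum_\lambda(\dim V_\lambda)^{-2}<\infty$. If $g\ge2$, the trace is thus bounded, and its principal part has no pole.

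For any $g$, the same estimate bounds $\hat F_{\vec\nu}$ in $L^2(T)$. Consider a small ball in $\lt$ on which all $(b,x)$ stay away from $\Z$. By \eqref{eq:explicit}, $\hat F_{\vec\nu}$ equals there a Laurent series in $\hbar$ with coefficients analytic in $x$, up to an error which is exponentially small together with its $x$-derivatives. The $L^2$ bound forces the coefficients of the negative powers of $\hbar$ to vanish on the ball. By \eqref{eq:unfold}, this settles the non-special case.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of (4)]
Put $\hbar=i\eta$. Up to a non-zero factor in $\K$, the function $\delta(x)\trq(1)$ is
\[
S(x,\eta)=\sum_{\mu\ \mathrm{regular}}\ee((\mu,x))\prod_{\alpha\in\Delta^+}\sinh^{-N}\pi\eta(\alpha,\mu).
\]

\emph{The weight.} Let $k=N|\Delta^+|$. For this summand only $m=0$ occurs in Lemma \ref{lem:split}, so the coefficients of the closed form of $S$ are Laurent polynomials in $q$. For non-special $x$, by \eqref{eq:explicit}, the principal part of $S$ is then a polynomial in $1/\hbar$ whose coefficients in $\K$ are regular at $\hbar=0$. On the other hand, $(\pi\eta)^kS$ tends in $L^2(T)$ to the non-zero function $\sum\ee((\mu,x))\prod(\alpha,\mu)^{-N}$. So this polynomial has degree at least $k$ for some non-special $x$. Its degree is well defined, since $\hbar$ is transcendental over $\K$. By \eqref{eq:explicit}, a closed form of smaller weight would give a smaller degree.

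\emph{The exponent.} Fix $i$, and put $b=\omega_i$ and $a=a(b)$. Let $\Delta'$ be the set of positive roots orthogonal to $b$, and $\Delta''=\Delta^+\setminus\Delta'$. Write $x=x'+y\check\alpha_i$ with $x'\perp b$, and $\mu=\mu'+lb$ with $\mu'\perp\alpha_i$. The series
\[
B(x')=\sum_{\mu'}\ee((\mu',x'))\prod_{\alpha\in\Delta'}(\alpha,\mu')^{-N},
\]
with the singular terms omitted, is a non-zero periodic, locally square integrable function on $b^\perp$. So there is a smooth $\Psi$ with $\int\Psi B\ne0$, supported in a ball on which all $(b',x')$ with $b'\in\cB\setminus\{\pm b\}$ stay away from $\Z$.

Let $x'$ lie in this ball and let $y>0$ be small. Then $\epsilon(\vec\sigma)=y/a$. At most one factor of a term \eqref{eq:term} involves $\pm b$. Hence \eqref{eq:explicit} gives
\begin{equation}\label{eq:nearwall}
S=\sum_\varrho P_\varrho(x,\eta)\,e^{-2\pi\varrho y/\eta}+O(e^{-c_0/\eta}),
\end{equation}
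where $\varrho$ runs over the non-negative fractions with denominator at most $a$, and $c_0>0$ does not depend on $y$. The $P_\varrho$ are entire in $x$ and meromorphic at $\eta=0$. They lie in a finite dimensional space and grow polynomially with $\varrho$. The formula can be differentiated in $y$, and holds uniformly when $y/\eta$ is bounded below. By analyticity in $x$, it suffices to prove that $P_{1/a}\not\equiv0$.

Put $M=N|\Delta''|$, and for $Y>0$ consider
\[
I(Y)=\lim_{\eta\to0}\eta^{N|\Delta'|+1}\,\partial_Y^M\!\int\Psi(x')\,S(x'+\eta Y\check\alpha_i,\eta)\,dx' .
\]
With $\hat\Psi(\mu')=\int\Psi(x')\ee((\mu',x'))\,dx'$, the expression under the limit is
\[
\sum_{\mu'}\hat\Psi(\mu')\prod_{\alpha\in\Delta'}\Bigl(\frac\eta{\sinh\pi\eta(\alpha,\mu')}\Bigr)^N
\cdot\eta\sum_l\frac{(2\pi i\eta l)^M\ee(\eta lY)}{\prod_{\alpha\in\Delta''}\sinh^N\pi\eta(\alpha,\mu'+lb)},
\]
summed over regular $\mu'+lb$. For $\alpha\in\Delta''$ we have $|l|\le C(1+|\mu'|)\,|(\alpha,\mu'+lb)|$. So the inner Riemann sum is bounded by a polynomial in $|\mu'|$, while $\hat\Psi$ decays rapidly. By dominated convergence,
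\[
I(Y)=\pi^{-N|\Delta'|}\int\Psi B\cdot\int_\R\frac{(2\pi is)^M\ee(sY)\,ds}{\prod_{\alpha\in\Delta''}\sinh^N\pi s(\alpha,b)} .
\]
The lowest pole of the integrand in the upper half plane is $s=\sqrt{-1}/a$. Shifting the contour shows that, as $Y\to\infty$, $I(Y)$ is a non-zero polynomial times $e^{-2\pi Y/a}$, up to exponentially smaller terms.

Now insert \eqref{eq:nearwall} in the definition of $I$. The limit exists, so it is the constant Laurent coefficient in $\eta$. Thus $I(Y)=\sum_\varrho p_\varrho(Y)e^{-2\pi\varrho Y}$, where $p_\varrho$ is a polynomial depending linearly on $P_\varrho$. We conclude that $p_{1/a}\ne0$, and so $P_{1/a}\not\equiv0$.
\end{proof}

\subsection{Finiteness and closed surfaces}

\begin{cor}
For each $\vec\sigma$ there are finitely many functions $J_i(\hbar)$, expanding at every rational point, and cyclic functionals $t_i:A_q\to\K$, such that $\trq(f)=\sum_it_i(f)J_i$ for all $f$.
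\end{cor}

\begin{proof}
The bound on the $k_i$ in Theorem \ref{thm:main}(2) does not depend on $f$, and \eqref{eq:shift} lets us assume $0\le s_i<a_i$. The proof of (3) uses only Laurent coefficients of order at most $r+n|\Delta^+|$. So the functions $\trq(f)$ span a finite dimensional space over $\K$. Take a basis $J_i$ of it.
\end{proof}

For $n=1$ and $g\ge2$, put $\mathrm{YM}(f)=\sum_\lambda\qdim V_\lambda\;H(fc^1_\lambda)$. This is the Yang--Mills measure of the closed surface, as in \cite{BFK,FZ}.

\begin{cor}
For every $f$, $\mathrm{YM}(f)$ is a $\K$-linear combination of quasimodular forms in $\hbar$ for $\Gamma(a_G)$, where $a_G=\mathrm{lcm}(1,\dots,\max_ba(b))$. For $SU(r+1)$ it is a polynomial over $\K$ in the classical Eisenstein series of weights $2$, $4$ and $6$.
\end{cor}

\begin{proof}
$\mathrm{YM}(f)$ is the series \eqref{eq:trace} at the complex point $x_1=\hbar\rho$. Since $N>1$, \eqref{eq:decay} gives convergence in a connected tube containing $\lt$ and this point. So Theorem \ref{thm:main}(2) holds there. Take the constant Laurent coefficient along $\hbar\rho+t\zeta$, as before. At $t=0$ the arguments of the series $E$ are $((b,\rho)+s)\hbar$, and $(b,\rho)+s\in2g(b,\rho)+\Z=\Z$. Now apply Lemma \ref{lem:cusp}(2).
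\end{proof}

\subsection{Verlinde sums}

Let $G=SU(r+1)$, and let $\kappa$ be a large integer. At $\hbar=1/\kappa$ there is a fusion category $\mathcal C_\kappa$, whose simple objects are the $V_\lambda$ with $\lambda+\rho$ in the alcove $0<(\alpha,\cdot)<\kappa$, $\alpha\in\Delta^+$ \cite{AP,BK}. We use two standard facts about it. First, if all constituents of a tensor product at generic $q$ lie in the alcove, then its decomposition specializes to $\mathcal C_\kappa$. Second, define $V(\mu)\in\mathcal C_\kappa$ by moving $\mu$ into the alcove with $W\ltimes\kappa\Omega_\Delta$. Then for $\beta\in\Omega$ there is an invertible object $J_\beta$ with $V(\mu+\kappa\beta)\cong J_\beta\otimes V(\mu)$.

Fix a coloring $f$ of $\Gamma$. For large $\kappa$ it specializes to $\mathcal C_\kappa$. Let $Z_\kappa(f;\vec x)$ be the sum \eqref{eq:trace} restricted to the alcove, with $H$ computed in $\mathcal C_\kappa$. Up to normalization, this is Verlinde's sum for $f=1$. In general it is the shadow state sum \cite{Tu} for $f$ in $\Sigma\times S^1$, although we do not use this. The next theorem extends the comparison made in \cite[\S1]{RS} for $SU(2)$ and $f=1$.

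\begin{thm}\label{thm:verlinde}
There is a constant $C$, depending on $f$, with the following property. Let $x_j=(\gamma_j+\rho)/\kappa$, where the $\gamma_j+\rho$ are weights in the alcove and $\sum\gamma_j\in\Omega_\Delta$. If every $(b,\vec w\cdot\vec x)$ is at distance more than $C/\kappa$ from $\Z$, then
\[
Z_\kappa(f;\vec x)=(r+1)\,\trh(f)\big|_{\hbar=1/\kappa}.
\]
\end{thm}

\begin{proof}
The hypothesis forces $\kappa>2C$, so we may assume that $\kappa$ is large. Define $R^\kappa_{\vec\nu}$ and $F^\kappa_{\vec\nu}$ as in \S\ref{sec:algebra}, using $\mathcal C_\kappa$, with alcoves in place of chambers. Tensoring on the left with $J_\beta$ preserves dual bases, so $R^\kappa_{\vec\nu}$ is $\kappa\Omega$-periodic.

For $x=\vec w\cdot\vec x$ we have $N\rho+\kappa x\equiv(N+n)\rho\equiv0$ modulo $\Omega_\Delta$. So $F^\kappa_{\vec\nu}(\mu)\ee((\mu,x))$ is $\kappa\Omega$-periodic too. Unfolding the alcove to $\Omega/\kappa\Omega_\Delta$ now gives \eqref{eq:unfold} for $Z_\kappa$, with $\hat F_{\vec\nu}(x)$ replaced by
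\[
(r+1)\sum_{\mu\in\Omega/\kappa\Omega}F^\kappa_{\vec\nu}(\mu)\,\ee((\mu,x)).
\]

Every class in $\Omega/\kappa\Omega$ has a representative with $|(\alpha,\mu)|\le\kappa r/(r+1)$ for all roots. To see this, place the $r+1$ coordinates of $\mu$ on a circle of length $\kappa$ and cut it at the largest gap. For such $\mu$, the constituents of all $V(\mu+\nu_e)\otimes V_e$ lie in the alcove. Hence $F^\kappa_{\vec\nu}(\mu)$ is the value of $F_{\vec\nu}(\mu)$ at $\hbar=1/\kappa$. Also, for the finitely many $m$ occurring in the decomposition of $F_{\vec\nu}$ into split functions, $(\alpha,\mu)\equiv m\pmod\kappa$ holds only if $(\alpha,\mu)=m$. So this decomposition holds for $F^\kappa_{\vec\nu}$, with all conditions read modulo $\kappa$.

Here all $a_i$ equal $1$, so the vectors $b_1,\dots,b_r$ attached to a split function form a basis of $\Omega$. The sum of each piece is therefore a product of sums over $l\in\Z/\kappa$ of the sequences \eqref{eq:three} times $\ee(ly)$, where $y=(b_i,x)$. Put $u=y+s/\kappa$, which lies in $\frac1\kappa\Z$. If $C\ge|s|$, then $u$ and $y$ lie in the same open interval between consecutive integers, which we may take to be $(0,1)$. The first two sequences then have sums $1$ and $0$. For the third, the geometric series gives
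\[
\sum_{l\in\Z/\kappa}\frac{\ee(lu)}{1-\ee(v+l/\kappa)}=\kappa\,\frac{\ee(\kappa(1-u)v)}{1-\ee(\kappa v)} .
\]
This is the contribution of the first term of \eqref{eq:dual} to $\Theta$, at $\tau=1/\kappa$. By \eqref{eq:CT}, the finite sum equals the principal part of $E^{1,0}_k(y+s\hbar)$ at $\hbar=1/\kappa$. Principal parts multiply, so the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{thm:main} removes from the convergence and expansion statements of \cite[Theorem 6.1]{RS} the restrictions on the group, on the conjugacy classes and on the root of unity. It also replaces the asymptotic formula by an identity. Three limitations remain. The exponent is shown to be attained on an open set of classes, not at every class. Theorem \ref{thm:verlinde} is proved only for $SU(r+1)$, since its proof uses that every vertex of the alcove is central. Finally, we do not address the conjecture on the characteristic class \cite[Conjecture 7.2]{RS}.

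\section{Appendix}\label{sec:appendix}

\subsection{Standard facts}\label{sec:facts}

The algebra $\ue$ has generators $e_i,f_i,K_i^{\pm1}$, with the conventions of \cite[\S8.1]{RS}. Put $\Xi=\Omega_\Delta\cap2\Omega$. We work over $\K$, except in (C).

(A) A central element $z$ acts on a module of highest weight $\mu-\rho$ by a scalar $z(\mu)$. This identifies the center with the $W$-invariant linear combinations of the functions $q^{(\beta,\mu)}$, $\beta\in\Xi$ \cite[Theorem 6.25]{Ja}.

(B) A \emph{universal intertwiner} with values in a finite dimensional module $V$ is an element $\sum a_i\otimes v_i\in\ue\otimes V$ such that $\sum a_iu\otimes v_i=\Delta(u)\sum a_i\otimes v_i$ for all $u\in\ue$. It induces an intertwiner $\sM\to\sM\otimes V$ for every module $\sM$. Universal intertwiners can be composed, and those with values in the trivial module are the central elements.

Every intertwiner $V_\lambda\to V_\lambda\otimes V$ is induced by a universal one. By complete reducibility, this amounts to the surjectivity of the map from the ad-finite part of $\ue$ to $\mathrm{End}\,V_\lambda$. The ad-finite part is a subalgebra containing $K_\beta$ for all $\beta\in\Xi$ in a suitable Weyl chamber \cite{JL}. Applying $\mathrm{ad}\,e_i$ and $\mathrm{ad}\,f_i$, we see that it also contains each $e_i$ and $f_i$ multiplied by a monomial in the $K_j$. The $K_\beta$ separate the weights of $V_\lambda$, so the image contains the weight projections, and hence all generators. The matrices of pairings used in \S\ref{sec:walls} are quantum versions of those in \cite{PRV}.

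(C) If $q$ is not a root of unity, tensor products decompose as for generic $q$, compatibly with specialization. For $0<q\le1$ the finite dimensional modules carry inner products, compatible with tensor products, for which the adjoint of an intertwiner is an intertwiner \cite[\S10.1]{CP}.

\subsection{Intertwiners of parabolic Verma modules}\label{sec:verma}

Let $\cA$ be the ring of Laurent polynomials over $\K$ in $k_i=q^{(\alpha_i,\mu)}$, $1\le i\le r$. For $\eta\in\Omega$, let $\sM(\eta)$ be the Verma module over $\cA$ with highest weight $\mu+\eta-\rho$ and generator $v_\eta$.

Let $L$ be a standard flat with index set $I$. Restriction to $L$ is a surjection $\cA\to\cA_L$. Let $\ue_I$ be the Levi subalgebra generated by all $K_j^{\pm1}$ and by $e_i,f_i$, $i\in I$, and let $\Ind$ denote parabolic induction from $\ue_I$. Suppose that $(\check\alpha_i,\mu+\eta)>0$ on $L$ for $i\in I$. Then the finite dimensional simple $\ue_I$-modules of highest weight $\mu+\eta-\rho$ form a family $\sE(\eta)$ over $\cA_L$. We put $\sM_L(\eta)=\Ind\sE(\eta)$.

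For $I=\emptyset$ the following intertwiners are those of \cite{ES,EV}, up to normalization. The statement on poles then reflects the known simple poles of the extremal projector and of the inverse Shapovalov form.

\begin{lemma}\label{lem:verma}
Let $V$ be a finite dimensional simple module having $-\nu$ as a weight, let $\sM_L(\nu)$ be defined, and let $m_0$ be large. Over the fraction field of $\cA_L$, the spaces
\[
\Hom(\sM_L(0),\sM_L(\nu)\otimes V)\quad\text{and}\quad\Hom(\sM_L(\nu)\otimes V,\sM_L(0))
\]
have dual bases $\varphi_j,\psi^j$ such that $D_L^-\varphi_j$ and $D_L^+\psi^j$ are defined over $\cA_L$. At every deep dominant point $\mu\in L$, they induce dual bases of the corresponding spaces for $V(\mu)$ and $V(\mu+\nu)$.
\end{lemma}

\begin{proof}
We construct the maps over $\cA$, where the poles are easy to locate, and then restrict them to $L$.

\emph{Step 1: central characters along a divisor.} Let $\mathfrak p\subset\cA$ be a prime of height one, and let $0\ne\eta\in\Omega_\Delta$. Suppose that $z(\mu+\eta)\equiv z(\mu)$ modulo $\mathfrak p$ for all central $z$. We claim that
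\begin{equation}\label{eq:collide}
\eta=-l\alpha\quad\text{and}\quad h_{\alpha,\,l(\alpha,\alpha)/2}\in\mathfrak p\qquad\text{for some }\alpha\in\Delta^+,\ l\in\Z,
\end{equation}
and that $z(\mu)-z(\mu+\eta)$ has order exactly one at $\mathfrak p$ for some $z$.

By (A), there is $w\ne1$ with $q^{(w\beta-\beta,\mu)}\equiv q^{(\beta,\eta)}$ for all $\beta\in\Xi$. As $\mathfrak p$ has height one, $w-1$ has rank one, so $w$ is a reflection $s_\alpha$. Taking $\beta\perp\alpha$ gives $\eta=-l\alpha$. Taking for $\beta$ a conjugate of $2\rho$ with $(\beta,\check\alpha)=2$ gives the rest of \eqref{eq:collide}. Distinct $h_{\alpha,m}$ with $\alpha\in\Delta^+$ are coprime, so $\mathfrak p$ determines $\alpha$, $l$ and $\eta$.

Regard $\mu$ as an $\cA$-valued point of the torus with character lattice $\Xi$. The same computation with $\eta=0$ shows that a non-trivial stabilizer of $\mu$ modulo $\mathfrak p$ would force $l=0$. So the quotient map by $W$ is \'etale along this orbit. The points $s_\alpha\mu$ and $\mu+\eta$ agree modulo $\mathfrak p$. They do not agree modulo $\mathfrak p^2$, since $h_{\alpha,m}$ is square free. The same therefore holds for their images in the quotient, which proves the claim.

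\emph{Step 2: interpolation.} The module $\sN=\sM(\nu)\otimes V$ has a filtration with quotients $\sM(\eta)\otimes V[\eta-\nu]$, where $\eta\in\Omega_\Delta$. For a set $S$ of non-zero such $\eta$, put
\[
\Pi_S=\prod_{\eta\in S}\frac{z_\eta-z_\eta(\mu+\eta)}{z_\eta(\mu)-z_\eta(\mu+\eta)},
\]
with central elements $z_\eta$ for which the denominators are non-zero. This kills every subquotient of the filtration with labels in $S$. It acts as $1$ on a module with the central character of $\sM(0)$. Given $\mathfrak p$, Step 1 lets us choose the $z_\eta$ so that $\Pi_S$ has at most a simple pole at $\mathfrak p$, and no pole unless \eqref{eq:collide} holds for some $\eta\in S$.

\emph{Step 3: the maps $\varphi_j$.} Let $S$ consist of the $\eta>0$ in the dominance order, and let $\sN_+\subset\sN$ be the submodule with these labels. For $v\in V[-\nu]$, the vector $\Pi_S(v_\nu\otimes v)$ is singular and congruent to $v_\nu\otimes v$ modulo $\sN_+$. It is the only such vector of its weight, so it does not depend on the $z_\eta$. By Step 2, its denominator divides $\prod_{\alpha\in\Delta^+}\prod_{-m_0\le m<0}h_{\alpha,m}$. On $L$ the factors with $\alpha\in\Delta_L$ are non-zero constants, because $(\alpha,\mu)>0$ there.

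Restrict this vector to $L$ and project it to $\sM_L(\nu)\otimes V$. That module is locally finite under $\ue_I$. So we get an intertwiner $\varphi_v:\sM_L(0)\to\sM_L(\nu)\otimes V$ with denominator $D_L^-$.

\emph{Step 4: the maps $\psi^j$.} Let $\deg\eta$ be the sum of the coefficients in $\eta$ of the $\alpha_i$ with $i\notin I$. Let $V_0$ be the sum of the $V[\eta-\nu]$ with $\deg\eta=0$. Choose a basis $\bar\psi^1,\dots,\bar\psi^p$ of $\Hom_{\ue_I}(\sE(\nu)\otimes V_0,\sE(0))$, defined over $\K$. Define functionals $\xi^j$ on $V[-\nu]$ by $\bar\psi^j(v_\nu\otimes v)=\xi^j(v)v_0$. They are linearly independent, because $v_\nu\otimes V_0$ generates $\sE(\nu)\otimes V_0$ under the $f_i$, $i\in I$.

Let $\sM^I(\nu)$ be the Verma module of $\ue_I$ over $\cA$ of highest weight $\mu+\nu-\rho$. Let $\mathsf C$ be the dual Verma module of $\ue_I$ over $\cA$ of highest weight $\mu-\rho$. By the universal property of $\mathsf C$, the functional $\xi^j$ defines a map $\sM^I(\nu)\otimes V_0\to\mathsf C$. On $L$, this map is the composition
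\[
\sM^I(\nu)\otimes V_0\longrightarrow\sE(\nu)\otimes V_0\overset{\bar\psi^j}\longrightarrow\sE(0)\subset\mathsf C|_L .
\]
The submodule $\sN_{\ge0}\subset\sN$ with labels of non-negative degree has $\Ind(\sM^I(\nu)\otimes V_0)$ as a quotient. So we get a map $\psi:\sN_{\ge0}\to\Ind\mathsf C$. The target is free over $\cA$ and generically isomorphic to $\sM(0)$.

Now let $S$ consist of the $\eta$ of negative degree. Then $\psi\Pi_S$ is the unique extension of $\psi$ to $\sN$ over the fraction field. If $-l\alpha\in S$, then $\alpha\notin\Delta_L$ and $l>0$. So $D_L^+\psi\Pi_S$ is defined over $\cA$, by Step 2.

At a very deep dominant point of $L$, the weight $\mu+\eta$ can be conjugate to $\mu$ only under the Weyl group of $I$, which forces $\deg\eta=0$. So the $z_\eta$, $\eta\in S$, can be chosen with denominators not identically zero on $L$. As $\Pi_S$ is central, the restriction of $\psi\Pi_S$ to $L$ then factors through a map
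\[
\psi^j:\sM_L(\nu)\otimes V\longrightarrow\sM_L(0)\subset\Ind\mathsf C|_L .
\]
This inclusion splits over $\cA_L$, so $\psi^j$ has denominator $D_L^+$.

\emph{Step 5: duality and specialization.} The map $\psi^j$ kills the image of $\sN_+$, for weight reasons. So $\psi^j\varphi_v=\xi^j(v)$. Taking vectors $v$ dual to the $\xi^j$, we obtain dual families $\varphi_j,\psi^j$ of size $p$.

The module $\sM_L(\nu)\otimes V$ has a filtration with one quotient $\sM_L(\eta)$ for each summand $\sE(\eta)$ of $\sE(\nu)\otimes V$. Exactly $p$ of these have $\eta=0$. The others have different central characters, since $\mu+\eta$ is dominant at deep dominant points. So the two families are bases.

At a deep dominant point we have $D_L\ne0$, so the maps specialize. View $\psi^j$ as a map $\sM_L(\nu)\to\sM_L(0)\otimes V^*$. Both families descend to the finite dimensional quotients, because a finite dimensional highest weight module is simple, and they remain dual. By the same filtration, $V(\mu)$ occurs at most $p$ times in $V(\mu+\nu)\otimes V$. So they are again bases.
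\end{proof}

\end{document}
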